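\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newcommand{\F}{{\mathbb F}}
\newcommand{\FF}{\overline{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\tr}{\textup{Tr}}
\newcommand{\bl}{\bar\ell}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Flag-transitive planes and bilinear permutations]{Flag-transitive affine planes and bilinear permutation polynomials in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spread, affine plane, permutation polynomial, quadratic form, Pfaffian, linear set}

\begin{abstract}
Let $q$ be even. We determine the $n$-dimensional $\F_q$-subspaces of a separable quadratic algebra over $\F_{q^n}$ on which the norm is injective, for every $n$, provided that $q\ge4$ if the algebra is a field and $q\ge8$ if it is split. The first case shows that a cyclic flag-transitive affine plane of even order with kernel other than $\F_2$ is Desarguesian or a Kantor--Williams plane, and so has odd dimension over its kernel. The second case determines all permutation polynomials $XL(X)$ of $\F_{q^n}$ with $L$ a $q$-polynomial, which solves a problem of Blokhuis, Coulter, Henderson and O'Keefe for $q\ge8$.
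\end{abstract}
\maketitle

\section{Introduction}

A {\it spread} of a $2n$-dimensional vector space over $\F_q$ is a set of $q^n+1$ subspaces of dimension $n$, its {\it components}, any two of which meet trivially. The cosets of the components are the lines of a translation plane of order $q^n$. The additive maps that leave every component invariant form a field, the {\it kernel}. The {\it dimension} of the plane is that of a component over the kernel.

By a theorem of Wagner \cite{wagner}, every finite flag-transitive affine plane is a translation plane. Those with a nonsolvable collineation group are known \cite{bddkls,kantor93}; in even order they are the Desarguesian and the L\"uneburg planes. In the solvable case Foulser \cite{foulser} reduced the problem to subgroups of $\Gamma L(1,q^{2n})$. If moreover $q=2^f$ and $\gcd(q^n+1,nf)=1$, the plane is a {\it $\cC$-plane}: its spread is an orbit of the multiplicative group of order $q^n+1$ in $\F_{q^{2n}}$, see \cite{ebert} and \cite[Lemma 3.1]{feng}. Kantor \cite{kantor82} and Kantor and Williams \cite{kw} obtained many such planes from chains of subfields, all of odd dimension. Feng \cite{feng} translated the problem into one on quadratic forms, settled the dimensions up to four, and conjectured that no $\cC$-plane of even order has even dimension.

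If the group of order $q^n+1$ is replaced by the split torus of order $q^n-1$, one meets the permutation polynomials $XL(X)$ with $L$ linearized. Blokhuis, Coulter, Henderson and O'Keefe \cite{bcho} found several families and posed the problem of finding such polynomials. Laigle-Chapuy \cite{lc} gave a recursive construction. The associated planes appear in \cite{kw2,dm}; see also \cite{wl}.

In this paper we show, in all dimensions, that these constructions give everything when the ground field is not too small. Every $\cC$-plane of even order with at least four elements in its kernel is Desarguesian or a Kantor--Williams plane (Corollary \ref{cor_planes}). For even $q\ge8$, every permutation polynomial $XL(X)$ with $L$ a $q$-polynomial comes from a binomial $L$ by Laigle-Chapuy's construction (Corollary \ref{cor_pp}). We do not settle the kernel $\F_2$, for which Feng's conjecture remains open, or the cases $q=2,4$ of the polynomial problem.

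Our starting point is Feng's criterion in terms of radicals of quadratic forms. In Section 3 we state the main theorem and describe the radical of the generic form, which attaches a subfield $\F_{q^e}$ to each solution. In Section 4 we treat the case $e>1$ by means of linear sets and Kneser's theorem for codes. In Section 5 we treat the case $e=1$. There we write down a differential on the projective line whose poles are the failures of the permutation property. Its vanishing forces the discriminant of the generic form to split into multilinear factors.

\section{Preliminaries}

Throughout, $q\ge4$ is a power of $2$ and $\FF$ is the algebraic closure of $\F_q$. We put $\theta_r=(q^r-1)/(q-1)$ and $\wp(z)=z^2+z$. Let $\Omega=\FF(Y_0,\dots,Y_{n-1})$, with indices modulo $n$, and $\partial_i=\partial/\partial Y_i$. Let $\varphi$ be the automorphism of $\Omega$ that raises constants to the $q$-th power and sends $Y_i$ to $Y_{i+1}$. We write $f(y)$ for $f(y,y^q,\dots,y^{q^{n-1}})$, and we say that an identity holds {\it on the curve} if it holds after this substitution. Clearly
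\begin{equation}\label{eq_frob}
f(y)^q=(\varphi f)(y^{q^n},y^q,\dots,y^{q^{n-1}}).
\end{equation}
The uniqueness of expansions in base $q$ gives the following lemma.

\begin{lemma}\label{lem_spec}
If $f\in\FF[Y_0,\dots,Y_{r-1}]$ is nonzero and has degree at most $d<q$ in each variable, then $f(y)$ is a nonzero polynomial of degree at most $d\theta_r<q^r$.
\end{lemma}

A polynomial is {\it multilinear} if it has degree at most one in each variable. For such an $f$ and $a\neq b$, the polynomial $f\partial_a\partial_bf+\partial_af\,\partial_bf$ is nonzero if and only if $Y_a$ and $Y_b$ occur in the same irreducible factor of $f$. The next lemma is proved by R\'edei's method of lacunary polynomials \cite{redei}.

\begin{lemma}\label{lem_redei}
Let $n\ge2$, and let $p$ be an irreducible multilinear polynomial that involves all $n$ variables and satisfies $\varphi p=p$. Then $p(y)$ has more than $\theta_{n-1}$ distinct roots in $\F_{q^n}$.
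\end{lemma}
\begin{proof}
Expand $p$ with respect to $Y_{n-1}$ and write $p(y)=G\cdot(a+y^{q^{n-1}}b)$, with $a,b$ coprime and $Ga,Gb$ of degree at most $\theta_{n-1}$. Irreducibility and Lemma \ref{lem_spec} give $ab'+a'b\ne0$. Since $\varphi p=p$, we also have $p(y)=G^q\tilde p$, where $\tilde p=a^q+yb^q$ is squarefree. A root of $\tilde p$ is a root of $p(y)$ of odd multiplicity. It lies in $\F_{q^n}$, because $p^q+p=(y^{q^n}+y)p'$ by \eqref{eq_frob}.

Put $d=\max(\deg a,\deg b)$, so that $\deg\tilde p\ge qd$. From $G^{q-1}\tilde p=a+y^{q^{n-1}}b$ and its derivative we see that $G^{q-2}$ divides $ab'+a'b$. Hence $(q-1)\deg G\le3d$, and $q^{n-1}\le3d+\deg\tilde p\le\frac74\deg\tilde p$. Finally $\theta_{n-1}<q^{n-1}/3$.
\end{proof}

We recall some standard facts on Pfaffians in characteristic two. Let $Q$ be a quadratic form with polar form $B$ on a space $X$ of odd dimension, with a fixed basis. For an odd number of linear forms, let $[\alpha_1\cdots\alpha_r]$ be the Pfaffian of $B$ bordered by these forms. It is multilinear and alternating in the $\alpha_i$. Define vectors $v$ and $\pi(\alpha,\beta)$ by $\gamma(v)=[\gamma]$ and $\gamma(\pi(\alpha,\beta))=[\alpha\beta\gamma]$. We call $v$ the {\it Pfaffian vector}. It lies in the radical, and it is nonzero exactly when the radical has dimension one. Up to a normalization, $[\alpha]$ is the Pfaffian of $\ker\alpha$, and $\pi(\alpha,\beta)$ is the Pfaffian vector of $\ker\alpha\cap\ker\beta$. If $B$ extends to $X\oplus\la x\ra$, its Pfaffian there is $B(x,v)$. We have
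\begin{gather}
B(\pi(\alpha,\beta),\cdot)=[\alpha]\beta+[\beta]\alpha,\label{eq_pi}\\
[\alpha][\beta\gamma\delta]+[\beta][\alpha\gamma\delta]+[\gamma][\alpha\beta\delta]+[\delta][\alpha\beta\gamma]=0,\label{eq_four}\\
[\alpha][\alpha\beta\gamma\delta\epsilon]=[\alpha\beta\gamma][\alpha\delta\epsilon]+[\alpha\beta\delta][\alpha\gamma\epsilon]+[\alpha\beta\epsilon][\alpha\gamma\delta].\label{eq_five}
\end{gather}
Replacing $Q$ by $Q+t\alpha\beta$ adds $t[\alpha\beta\cdots]$ to each bracket $[\cdots]$. It therefore changes the {\it discriminant} $h=Q(v)$ into
\begin{equation}\label{eq_disc}
h+t[\alpha][\beta]+t^2Q(\pi(\alpha,\beta)).
\end{equation}

An $\F_q$-subspace $X$ of $\F_{q^e}^2$ defines a {\it linear set} of {\it rank} $\dim X$ in $\textup{PG}(1,q^e)$, consisting of the points that meet $X$ nontrivially. The dimension of the intersection is the {\it weight} of the point. For codes $C,D$ of the same length, $CD$ is the span of the coordinatewise products. We use the following three results.

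\begin{thm}\label{thm_cited}
\begin{enumerate}
\item \textup{(\cite[Theorem 1.2]{dv})} A linear set of rank $k$, $2\le k\le e$, in $\textup{PG}(1,q^e)$ with a point of weight one has at least $q^{k-1}+1$ points.
\item \textup{(\cite[Section 3]{mz})} If $C,D$ are codes of full support over any field and $CD$ is indecomposable, then $\dim CD\ge\dim C+\dim D-1$.
\item \textup{(\cite{rado})} Subspaces $X_k$ of a vector space have linearly independent representatives if and only if $\dim\sum_{k\in A}X_k\ge|A|$ for all sets $A$ of indices.
\end{enumerate}
\end{thm}

The last lemma is a form of the theorem of Kelmans and Seymour on connected hyperplanes of binary matroids, cf. \cite{oxley}.

\begin{lemma}\label{lem_matroid}
Let $M$ be a simple connected binary matroid, and let $B$ be a maximal proper connected flat. Then $B$ is a hyperplane, or the complement of $B$ is a circuit of $M/B$.
\end{lemma}
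\begin{proof}
Represent $M$ by vectors over $\F_2$. Call a circuit of $M/B$ an {\it ear} if the sum of its vectors is nonzero. Ears exist because $M$ is connected. The union of $B$ and an ear is connected, so it spans $M$. Thus all ears have size $\textup{rank}(M/B)+1$. Suppose that this is at least $3$, that $C$ is an ear, and that $j\notin B\cup C$. Then $C=C_1\sqcup C_2$, where $C_1\cup\{j\}$ and $C_2\cup\{j\}$ are circuits of $M/B$. Their sums add up to that of $C$, so one of them is an ear. The other then has size two, and it is an ear as $M$ is simple. This is a contradiction.
\end{proof}

\section{A generic approach to $\cC$-planes and bilinear permutations}

Let $F=\F_{q^n}$, and let $K$ be either $\F_{q^{2n}}$ or $F\times F$. Let $x\mapsto\bar x$ be the nontrivial $F$-automorphism of $K$, and put $N(x)=x\bar x$. An $\F_q$-subspace $W$ of $K$ is a {\it section} if $N:W\to F$ is bijective. Multiplication by a unit of $K$ preserves sections. If $K$ is a field, the sections are the components of the spreads of $\cC$-planes, cf. \cite[Lemma 3.2]{feng}. If $K=F\times F$, they are the graphs of the $q$-polynomials $L$ for which $XL(X)$ permutes $F$.

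The subspace $F$ is a section. If $K=F\times F$ and $\sigma\in\textup{Gal}(F/\F_q)$ has odd order, then $x\mapsto x^{1+\sigma}$ permutes $F$. So the graph of
\begin{equation}\label{eq_binomial}
L(x)=bx^{\sigma}+b'x^{\sigma^{-1}}
\end{equation}
is a section if and only if $b$ and $b'$ have different norms to the fixed field of $\sigma$. We call $F$, these sections and their conjugates {\it basic}.

Let $F_1\supseteq\F_q$ be a subfield of odd index in $F$, and let $K_1\subseteq K$ be the quadratic $F_1$-algebra with $K=F\otimes_{F_1}K_1$. Put $T_0=\ker\tr_{F/F_1}$. If $W_1$ is a section of $K_1$, then its {\it trace extension} $T_0\oplus W_1$ is a section of $K$. Indeed, for $t\in T_0$ and $x\in W_1$ we have $N(t+x)=t^2+st+N(x)$ with $s=x+\bar x\in F_1$. The trace of this element is $N(x)$, and $t\mapsto t^2+st$ is injective on $T_0$. This is the construction of \cite{kw} and \cite{lc}.

\begin{thm}\label{thm_main}
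Assume that $q\ge4$ if $K$ is a field and that $q\ge8$ if $K=F\times F$. The sections of $K$ are exactly the subspaces
\begin{equation}\label{eq_tower}
\mu\,(T_0\oplus\gamma_1T_1\oplus\dots\oplus\gamma_{r-1}T_{r-1}\oplus\gamma_rW_r),\qquad r\ge0.
\end{equation}
Here $\mu$ is a unit, $F=F_0\supset\dots\supset F_r\supseteq\F_q$ is a chain of fields with $[F:F_r]$ odd, and $T_i=\ker\tr_{F_i/F_{i+1}}$. Moreover $\gamma_i=\zeta_1\cdots\zeta_i$, where $\zeta_i$ has norm one in the quadratic $F_i$-algebra $K_i\subseteq K$, and $W_r$ is a basic section of $K_r$.
\end{thm}

If $K$ is a field, then $W_r=F_r$. A field $F_i$ with $\zeta_i=1$ can be dropped from the chain, and what remains is a component of a Desarguesian spread or of a spread of Kantor and Williams. It is an $F_r$-space of odd dimension. With the results quoted in the introduction, this gives the first corollary.

\begin{corollary}\label{cor_planes}
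A $\cC$-plane of even order whose kernel is not $\F_2$ is Desarguesian or a Kantor--Williams plane, and it has odd dimension. In particular, let $q=2^f\ge4$ and $\gcd(q^n+1,nf)=1$. Then a flag-transitive affine plane of order $q^n$ with kernel $\F_q$ is Desarguesian, a Kantor--Williams plane or a L\"uneburg plane.
\end{corollary}

\begin{corollary}\label{cor_pp}
Let $q\ge8$ be even, and let $L$ be a $q$-polynomial over $\F_{q^n}$. Then $XL(X)$ permutes $\F_{q^n}$ if and only if $L$ arises from a map \eqref{eq_binomial} on a subfield containing $\F_q$, with $b,b'$ of different norms, by a sequence of the following operations:
\begin{enumerate}
\item $L(x)\mapsto aL(a'x)$ with $aa'\neq0$, or $L\mapsto L^{-1}$;
\item $L(x)\mapsto L(\tr(x))+\tr(x)+x$, where $\tr$ is the trace from an extension of odd degree.
\end{enumerate}
\end{corollary}

We now fix a section $W$. Let $\ell_0:K\to\FF$ be an $F$-algebra homomorphism, and put $\ell_i=\ell_0^{q^i}$ and $\bl_i(x)=\ell_i(\bar x)$. Then $K\otimes_{\F_q}\FF$ is the direct sum of $n$ two-dimensional {\it blocks}, indexed by $\mathbb Z/n$, and $\ell_i,\bl_i$ are the coordinates on block $i$. We have $\ell_{i+n}=\bl_i$ if $K$ is a field, and $\ell_{i+n}=\ell_i$ otherwise. On $K\otimes\Omega$ define
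\[
Q=\sum_iY_i\ell_i\bl_i,\qquad \omega_i=\ell_i\wedge\bl_i,\qquad B=\sum_iY_i\omega_i,\qquad\la\,,\ra=\sum_i\omega_i.
\]
Thus $B(u,u')=\la Yu,u'\ra$, where $Y$ multiplies block $i$ by $Y_i$. The map $\varphi$ acts on the second factor of $K\otimes\Omega$ and permutes the blocks cyclically. Let $W^\perp$ be the orthogonal complement of $W$ under $\la\,,\ra$. For $y\in F$, the form $Q$ specializes to $Q_y(x)=\tr_{F/\F_q}(yN(x))$, with polar form $B_y$.

\begin{lemma}[cf. {\cite[Section 2]{feng}}]\label{lem_crit}
For $y\in F^*$, the form $Q_y$ does not vanish on the radical of $B_y$ on $W$. The same holds for $W^\perp$.
\end{lemma}
\begin{proof}
The form $Q_y$ has $q^{n-1}$ zeros on $W$, which is impossible for a form that vanishes on its radical. The radical of $B_{1/y}$ on $W^\perp$ is $y$ times that of $B_y$ on $W$, and $Q_{1/y}(yx)=Q_y(x)$.
\end{proof}

Let $R$ be the radical of $B$ on $W\otimes\Omega$. It is nonzero: if $n$ is even, the Pfaffian is multilinear and vanishes on $F$, so Lemma \ref{lem_spec} applies. As $R$ is $\varphi$-stable, it projects nontrivially to each block. A partition of $\mathbb Z/n$ is {\it separating} if for each part $P$ the projection of $R$ to the blocks in $P$ is a line defined over $\FF(Y_i:i\in P)$.

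Let $e$ divide $n$, and put $E=\F_{q^e}$ and $m=n/e$. We write $\hat Q_y=\tr_{F/E}(yN)$, with polar form $\hat B_y$. The corresponding generic forms $\hat Q,\hat B$ are the parts of $Q,B$ on the blocks in $e\mathbb Z$. The next result is in the spirit of Lov\'asz's theory of matroid parity \cite{lovasz}, and we prove it directly.

\begin{prop}\label{prop_structure}
There is a finest separating partition, and it consists of the cosets of $e\mathbb Z$ for some $e\mid n$ with $m=n/e$ odd. There is an $E$-subspace $Z$ of $K$ of dimension $m$ such that the Pfaffian vector $v$ of $\hat B$ on $Z$ has the following properties.
\begin{enumerate}
\item The polynomials $\lambda(v)$, for $0\ne\lambda\in\textup{Hom}_E(Z,E)$, and $\hat B(x,v)$, for $x\in K\setminus Z$, are nonzero.
\item $R$ lies in the span of $v,\varphi v,\dots,\varphi^{e-1}v$.
\item $\dim_{\F_q}(W\cap Z)=n-c$ with $c<e$.
\end{enumerate}
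\end{prop}
\begin{proof}
We begin with an observation. Let $X$ be an $\FF$-subspace of a sum of blocks, and suppose that the radical $R(X)$ of $B$ on $X\otimes\Omega$ projects nontrivially to each of these blocks. Let $r,r'\in R(X)$. Applying $\partial_i$ to $B(r,\cdot)=0$ and evaluating at $r'$ gives $\omega_i(r,r')=0$. So the projection to block $i$ has dimension one, and its kernel $R_i$ is a hyperplane of $R(X)$. The equations defining $R_i$ do not involve $Y_i$. Group the indices according to $R_i$. The projection of $R(X)$ to a class $P$ is a line, and it is also the projection of $R_j$ for each $j\notin P$. Hence it is defined over $\FF(Y_i:i\in P)$. If $\dim R(X)\ge2$, there are at least two classes.

In particular, separating partitions exist. The common refinement of two of them is separating. So there is a finest one, and it is $\varphi$-stable. Its parts are the cosets $P_k$ of some subgroup $e\mathbb Z$. Let $w_k$ span the line of $P_k$ and involve only the variables of $P_k$. Let $Z_k$ and $Z_k^*$ be the smallest $\FF$-subspaces whose $\Omega$-spans contain $w_k$ and $Yw_k$, respectively. Let $X_k$ be the orthogonal complement of $Z_k^*$ in the sum of the blocks of $P_k$.

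Take $r=\sum_l\rho_lw_l\in R$ with $\rho_k\ne0$, and let $r'$ arise from $r$ by replacing the variables of $P_k$ with new ones. Then $0=B(r,r')=\rho_k\rho_k'B(w_k,w_k')$. Hence $Z_k\subseteq X_k$. If $Z_k\subseteq X\subseteq X_k$, then $w_k\in R(X)$. We must have $\dim R(X)=1$, since otherwise the observation would refine our partition. So all such $X$ have odd dimension. Therefore $Z_k=X_k$ has odd dimension, and $\dim Z_k+\dim Z_k^*=2m$.

The vectors $w_k$ are dependent modulo $W\otimes\Omega$ and involve disjoint sets of variables. So any representatives of the $Z_k$ are dependent modulo $W\otimes\FF$. Let $d(A)$ be the dimension of $\bigoplus_{k\in A}Z_k$ modulo $W\otimes\FF$. By Theorem \ref{thm_cited}(3), the minimum of $d(A)-|A|$ is negative. This function is submodular and invariant under translation, so the union of its minimizers, which is the full set, is a minimizer. Thus $c:=d(\mathbb Z/e)<e$. It follows that $e\dim Z_0\le n+c$, so $\dim Z_0\le m$. Since $YR\subseteq W^\perp\otimes\Omega$, the same argument gives $\dim Z_0^*\le m$. So both dimensions equal $m$.

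The space $\bigoplus_kZ_k$ is stable under $\varphi$ and under multiplication by $E$. It therefore equals $Z\otimes\FF$ for an $E$-subspace $Z$, and we may take $w_k=\varphi^kv$. Now (2) and (3) are clear, and (1) follows from the minimality of $Z_0$ and from $Z_0=X_0$.
\end{proof}

\section{Products of subspaces and the case $e>1$}

For subspaces $\Lambda,S$ of $E=\F_{q^e}$, let $\Lambda S$ be the $\F_q$-span of the products. For $f=\sum_jf_jX^j$ we write $f(\varphi)z=\sum_jf_jz^{q^j}$.

\begin{lemma}\label{lem_pair}
Let $\Lambda,S$ be $\F_q$-subspaces of $E$ of dimension $c$, where $1\le c\le e/2$. Assume that
\begin{equation}\label{eq_H}
\eta\in E^*\text{ and }\eta\in\Lambda+\eta^2S\quad\Longrightarrow\quad\Lambda\cap\eta^2S\neq0.
\end{equation}
Then $\Lambda S=\ker f(\varphi)$ for some nonzero $f\in\F_2[X]$ of degree at most $2c-1$. Moreover $\Lambda S=\lambda S+\Lambda s$ for some nonzero $\lambda\in\Lambda$ and $s\in S$.
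\end{lemma}
\begin{proof}
For $y\in E$ put $w(y)=\dim\{(\lambda,s)\in\Lambda\times S:\lambda=ys\}$, and let $\mathcal L=\{y:w(y)>0\}$. Then $\mathcal L\cup\{\infty\}$ is the linear set of $X=\Lambda\times S$. The points $0$ and $\infty$ have the largest possible weight $c$. Choose a nonzero $y_*\in\mathcal L$ of least weight, and put $D=2c-w(y_*)$. Let $X'\subseteq X$ be a subspace of dimension $D+1$ in which $y_*$ has weight one. It defines the same linear set as $X$, so $|\mathcal L|\ge q^D$ by Theorem \ref{thm_cited}(1).

Call $y=\eta^2$ {\it good} if $\eta\in\Lambda+yS$. Good elements lie in $\mathcal L$. The equation $s\eta^2+\eta+\lambda=0$ has one root if $s=0$, and two roots in $E$ if $s\ne0$ and $\lambda s$ has absolute trace zero. Counting its solutions gives $\sum_{\rm good}q^{w(y)}\ge q^{2c}$. On the other hand, $\sum_{\mathcal L}q^{w(y)}=q^{2c}-q^c+|\mathcal L|$. So at most $|\mathcal L|/q$ elements of $\mathcal L$ are not good, and there are at least $\frac34q^D>2\theta_D$ good elements. By Lemma \ref{lem_spec}, a polynomial in independent variables $Y_1,\dots,Y_D$, of degree at most two in each, is zero if it vanishes at $(y^q,\dots,y^{q^D})$ for all good $y$.

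Consider the linear forms $\lambda_j=\lambda^{q^j}$, $s_j=s^{q^j}$ and $\iota_j=\lambda_j+Y_js_j$. The $D+2$ forms $\lambda_0,s_0,\iota_1,\dots,\iota_D$ satisfy on $X'$ the relation
\begin{equation}\label{eq_cramer}
A'\lambda_0+As_0+\sum_{j=1}^Da_j\iota_j=0
\end{equation}
given by Cramer's rule. Its coefficients are multilinear in $Y_1,\dots,Y_D$, the coefficient $a_j$ does not involve $Y_j$, and $A'(y_*)\ne0$. For $y\in\mathcal L$, the forms $\iota_0,\dots,\iota_D$ factor through $\Lambda+yS$, so they have rank at most $D$ on $X$. This has two consequences. First, $A=yA'$ on $\mathcal L$. Second, the value of the left side of \eqref{eq_cramer} at any vector of $X$ is a multilinear determinant of order $D+2$ that vanishes on $\mathcal L$. Hence \eqref{eq_cramer} holds identically on all of $X$.

If $y=\eta^2$ is good, apply \eqref{eq_cramer} to a pair with $\lambda+ys=\eta$. We get $A'\eta+\sum a_j\eta^{q^j}=0$. After squaring, this says that $AA'+\sum a_j^2Y_j$ vanishes at $y$. This polynomial is therefore zero, and so $\partial_j(AA')=a_j^2$.

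Now let $(\lambda,s)$ be a generic point of $X\otimes\FF$, and put $Y_j=\lambda_j/s_j$ for $1\le j\le D$. These elements are algebraically independent, because their differentials $\iota_j/s_j$ are independent at a vector that represents $y_*$. At $(\lambda,s)$, relation \eqref{eq_cramer} and its derivative in $Y_j$ give
\[
A'\lambda_0=As_0,\qquad \partial_jA'\cdot\lambda_0+\partial_jA\cdot s_0=a_js_j.
\]
Hence $a_j^2s_0=A'a_js_j$, so $a_j=0$ or $a_j=A's_j/s_0$. Let $C$ consist of $0$ and the $j$ with $a_j\ne0$. The restriction of \eqref{eq_cramer} to $\Lambda\times0$ now reads $\sum_{j\in C}\tilde\lambda_js_j=0$ for all $\tilde\lambda\in\Lambda$. Since $s$ is generic, $\Lambda S$ lies in the kernel of $f(\varphi)$, where $f=\sum_{j\in C}X^j$. This kernel has dimension at most $D$. If $\lambda=y_*s\ne0$, then $\lambda S+\Lambda s$ has dimension $D$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem_subfield}
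In Lemma \ref{lem_pair}, assume also that $\tr_{E/\F_q}(\lambda s)$ is a nondegenerate pairing of $\Lambda$ and $S$. Then $\Lambda S$ is a subfield of degree at most $2c-1$ over $\F_q$.
\end{lemma}
\begin{proof}
By $z\mapsto(z^{q^i})_i$ and extension of scalars, we regard $\Lambda$, $S$ and $V=\Lambda S$ as codes of length $e$ over $\FF$. The pairing becomes $\sum_i\lambda_is_i$. By Lemma \ref{lem_pair}, $V$ is defined over $\F_2$, so its matroid is binary. Write $r_\Lambda(B),r_S(B),r_V(B)$ for the dimensions of the projections to a nonempty set $B$ of coordinates. Since $V=\lambda S+\Lambda s$, we have $r_V(B)\le r_\Lambda(B)+r_S(B)-1$. By Theorem \ref{thm_cited}(2), equality holds when $B$ is connected in $V$.

The connected components of $V$ are the cosets of some subgroup $e'\mathbb Z$. Let $P$ be one of them, and let $a,b$ be the dimensions of the projections $\Lambda_P,S_P$. Let $\rho$ be the rank of $\sum_{i\in P}\lambda_is_i$ on $\Lambda_P\times S_P$. Then $e'(a+b-1)=\dim V<2c\le2e'\rho$. So $a=b=\rho$, and this pairing is nondegenerate too. If $r_V(P)=1$, then $V$ is spanned by the characteristic vectors of the cosets. This means that $\Lambda S=\F_{q^{e'}}$, as required.

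Suppose that $r_V(P)\ge2$. Let $B$ be a maximal proper connected flat in $P$, and put $A=P\setminus B$. The words of $V_P$ that vanish on $B$ form a nonzero space $V^B$ of dimension $(a-r_\Lambda(B))+(b-r_S(B))$. By symmetry we may assume that some nonzero $\lambda\in\Lambda_P$ vanishes on $B$. Then $\lambda S_P\subseteq V^B$, so $V^B$ contains a word with nonzero coordinate sum. All parallel classes of $V$ have the same size. Hence in the second alternative of Lemma \ref{lem_matroid}, applied to the simplification, every word of $V^B$ would have sum zero. So $B$ is a hyperplane, and $\lambda S_P=V^B$ is spanned by the characteristic vector $1_A$. Also $|A|>1$, since $P$ is connected.

Thus $r_S(A)=1$. Let $A-A$ generate $d\mathbb Z$. By cyclic symmetry, $S$ has rank one on every coset of $d\mathbb Z$, so $a=b\le d/e'$. Let $s$ be the word of a nonzero element of the original space $S$. Then $1_A/s\in\Lambda_P$, and by applying powers of $\varphi$ we get $1_{A+i}/s\in\Lambda_P$ for all $i\in e'\mathbb Z$. The word $(1_A+1_{A+d})/s$ is orthogonal to $S_P$, so it is zero. Hence $A$ is a coset of $d\mathbb Z$, and the $d/e'$ words $1_{A+i}/s$ form a basis of $\Lambda_P$. But then $V_P$ is spanned by the disjoint vectors $1_{A+i}$. This contradicts the connectedness of $P$.
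\end{proof}

\begin{prop}\label{prop_imprim}
If $c\ge1$ in Proposition \ref{prop_structure}, then $W$ is a unit multiple of the trace extension of a section over a proper subfield of $F$.
\end{prop}
\begin{proof}
Write $\tr$ for $\tr_{E/\F_q}$, and put $h=\hat Q(v)$. Let $\Lambda$ be the space of $\lambda\in\textup{Hom}_E(Z,E)$ for which $\tr\circ\lambda$ vanishes on $W\cap Z$. It has dimension $c$ over $\F_q$. For $y\in F$, evaluate $v$ and $h$ at $y$ and put
\[
\Lambda_y=\{\lambda(v):\lambda\in\Lambda\},\qquad S_y=\{\hat B_y(x,v):x\in W\}.
\]
Call $y$ {\it regular} if both spaces have dimension $c$. By Proposition \ref{prop_structure}(1), this means that $\Pi(y)\ne0$, where $\Pi$ is a product of $2\theta_c$ nonzero multilinear polynomials in $m$ variables. Since $2\theta_c<q^e$, regular elements exist by Lemma \ref{lem_spec}, applied over $E$. Fix a regular $y\neq0$.

For $\mu\in E^*$ and $a\in E$, the vector $av$ lies in the radical of $B_{\mu y}$ on $W$ if and only if $a\in(\Lambda_y+\mu S_y)^\perp$, with respect to the trace form. If two nonzero subspaces of $E$ have the same dimension $d\le e/2$, then one of them meets some multiple of the other trivially, because $(q^d-1)^2/(q-1)<q^e-1$. If $2c\ge e$, we apply this to $\Lambda_y^\perp$ and $S_y^\perp$ and find $\mu$ with $\Lambda_y+\mu S_y=E$. By Proposition \ref{prop_structure}(2), $R$ is the solution space of a linear system in the coefficients of the $\varphi^kv$. This system would have no nonzero solution at $\mu y$, hence none over $\Omega$. So $2c<e$.

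Let $\mu$ satisfy $\Lambda_y\cap\mu S_y=0$; such $\mu$ exist. Let $x$ lie in the radical of $B_{\mu y}$ on $W$. Since $x$ is orthogonal to $\Lambda_y^\perp v\subseteq W$, we have $\mu\hat B_y(x,v)\in\Lambda_y\cap\mu S_y=0$. By regularity, $x\in Z$ and $Z=(W\cap Z)+Ev$. So $x$ is orthogonal to $Z$, that is, $x\in Ev$. The radical is therefore $(\Lambda_y+\mu S_y)^\perp v$. As $Q_{\mu y}(av)=\tr(a\sqrt{\mu h})^2$, Lemma \ref{lem_crit} gives $\sqrt{\mu h}\notin\Lambda_y+\mu S_y$. We conclude that $h(y)\ne0$ and that the pair $(\Lambda_y,S_y/h)$ satisfies \eqref{eq_H}.

We first show that $m>1$ is impossible. Let $\mathcal E$ be the union of the kernels in $E$ of the maps $f(\varphi)$, where $0\ne f\in\F_2[X]$ has degree at most $e-2$. We may assume that $f=(X^e+1)/g$, where $g\in\F_2[X]$ has constant term $1$ and degree $d\ge2$. Therefore
\[
|\mathcal E|\le\sum_{d\ge2}2^{d-1}q^{e-d}\le q^e/4.
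\]
Let $0\ne\lambda\in\Lambda$ and $x\in W\setminus Z$, and put $p=\lambda(v)$ and $p'=\hat B(x,v)$. By Lemma \ref{lem_pair}, the polynomial $\Pi\cdot\prod_{a\in\mathcal E}(pp'+ah)$ vanishes on $F$. Its degree in each variable is at most $2\theta_c+q^e/2<q^e$. So $pp'=ah$ for a constant $a\in E^*$. This holds for all $\lambda$ and $x$. By Proposition \ref{prop_structure}(1) we get $\Lambda\subseteq E\lambda$ and
\[
Z^0:=\ker\lambda\ \subseteq\ W\ \subseteq\ Z':=Z+Ex.
\]
Now $p$ and $p'$ are the Pfaffians of $Z^0$ and $Z'$. They are homogeneous of the different positive degrees $(m\mp1)/2$, so $p^{q^e-1}\ne p'^{\,q^e-1}$. By Lemma \ref{lem_spec}, there is $y\in F^*$ at which exactly one of $p,p'$ vanishes. At this point $v\ne0$ and $h=0$.

Let $R'$ be the orthogonal complement of $Z^0$ in $Z'$ under $\hat B_y$, and let $R_0$ be the radical of $B_y$ on $W$. If $p'(y)=0$, then $R'$ is the radical of $Z'$, and $R_0=W\cap R'$. If $p(y)=0$, then $R'$ is the radical of $Z^0$, and $R_0$ is the orthogonal complement of $W$ in $Z'$. In both cases $R'$ has dimension two over $E$, and $R_0\subseteq R'$ has dimension $e$ over $\F_q$. Moreover $R_0$ meets $Ev$ nontrivially, since $c<e$.

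On $R'$ we have $\hat Q_y=\psi^2$ for an $E$-linear form $\psi$ with $\psi(v)=0$. Hence $\psi(R_0)\ne E$, and there is $\nu\in E^*$ with $\tr(\nu\psi(R_0))=0$. The radical of $B_{\mu y}$ on $W$ is $R_0$ in the first case and $\mu^{-1}R_0$ in the second. So $Q_{\mu y}$ vanishes on it for $\mu=\nu^2$ or $\mu=\nu^{-2}$, respectively. This contradicts Lemma \ref{lem_crit}.

Thus $m=1$ and $E=F$. The line $Z$ contains a nonzero element of $W$, which is a unit, so we may assume that $Z=F$. Take $y=1$ and $v=1$, so that $h=1$. Then $\Lambda_1=(W\cap F)^\perp$ and $S_1=\{x+\bar x:x\in W\}$. If $s=x+\bar x$ is orthogonal to $\Lambda_1$, then $s\in W$ and $\bar x=x+s\in W$. This forces $s=0$, because $N(\bar x)=N(x)$. So the pairing is nondegenerate, and by Lemma \ref{lem_subfield} $\Lambda_1S_1$ is a proper subfield $F_1$.

After multiplying $W$ by a nonzero element of $\Lambda_1$, we may assume that $\Lambda_1,S_1\subseteq F_1$. The trace does not vanish on $F_1$, so $[F:F_1]$ is odd. Now
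\[
T_0\subseteq W\subseteq\{x\in K:x+\bar x\in F_1\}=T_0\oplus K_1.
\]
Hence $W=T_0\oplus(W\cap K_1)$, and $W\cap K_1$ is a section of $K_1$.
\end{proof}

\section{The discriminant in the case $e=1$}

In this section $e=1$ and $n>1$. Then $n$ is odd, $Z=W$, and there is no separating partition with more than one part. All brackets refer to $B$ on $W\otimes\Omega$ and to an $\F_q$-basis of $W$. Put
\[
h=Q(v),\quad x_i=[\ell_i],\quad\bar x_i=[\bl_i],\quad X_i=x_i\bar x_i,\quad v_i=\pi(\ell_i,\bl_i),\quad h_i=Q(v_i).
\]
The polynomials $x_i,\bar x_i$ are nonzero by Proposition \ref{prop_structure}(1). They are multilinear and do not involve $Y_i$. We have $v_i=\partial_iv$. The polynomial $h$ is $\varphi$-invariant and homogeneous of degree $n$. By \eqref{eq_disc}, replacing $Y_i$ by $Y_i+t$ changes $h$ into $h+X_it+h_it^2$.

Put $\pi_+=\pi(\ell_{-1},\bl_0)$, $\pi_-=\pi(\bl_{-1},\ell_0)$ and $h_\pm=Q(\pi_\pm)$. The polynomials $h_\pm$ involve neither $Y_{-1}$ nor $Y_0$, and they have degree at most two in the other variables. Let $\alpha=x_0/x_{-1}$ and $\bar\alpha=\bar x_0/\bar x_{-1}$, and define
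\[
M=\alpha^2h_++\bar\alpha^2h_-.
\]
The forms $\ell_0+\alpha\ell_{-1}$ and $\bl_0+\bar\alpha\bl_{-1}$ vanish on $v$. So by \eqref{eq_pi} there is $\Theta\in\Omega$ such that
\begin{equation}\label{eq_theta}
\Theta v=\pi(\ell_0+\alpha\ell_{-1},\bl_0+\bar\alpha\bl_{-1})=v_0+\alpha\pi_++\bar\alpha\pi_-+\alpha\bar\alpha v_{-1}.
\end{equation}
By \eqref{eq_pi} again,
\[
B(\pi_+,\pi_-)+B(v_0,v_{-1})=x_{-1}[\ell_0\bl_0\bl_{-1}]+x_0[\ell_{-1}\bl_0\bl_{-1}]=X_{-1}\Theta.
\]
Applying $Q$ to $\alpha\pi_++\bar\alpha\pi_-=\Theta v+v_0+\alpha\bar\alpha v_{-1}$, we obtain
\begin{equation}\label{eq_M}
hM/X_0^2=\wp(h\Theta/X_0)+\xi_0+\xi_{-1},\qquad\text{where }\xi_i=hh_i/X_i^2.
\end{equation}

The following is the key lemma.

\begin{lemma}\label{lem_key}
$M$ vanishes on the curve.
\end{lemma}
\begin{proof}
We work on the curve throughout. Put $\Delta=y^{q^n}+y$, and let $v^{(q)}$ be obtained by raising the coordinates of $v$ to the $q$-th power. We have $v'=v_0$ and $h'=X_0\neq0$. By \eqref{eq_frob},
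\begin{gather*}
x_0=x_{-1}^q,\qquad\bar x_0=\bar x_{-1}^q,\qquad h_0=h_{-1}^q,\\
v^{(q)}=v+\Delta v',\qquad h^q=h+\Delta X_0+\Delta^2h_0.
\end{gather*}
With $q=2^f$, define
\[
z=\frac{h\Theta}{X_0}+1+\frac{\Delta h_0}{X_0}+\sum_{l=0}^{f-1}\xi_{-1}^{2^l},\qquad\varpi=z\,\frac{dh}{h}.
\]
We have $\wp(\Delta h_0/X_0)=h_0(h^q+h)/X_0^2=\xi_{-1}^q+\xi_0$, and $\wp$ maps the last sum to $\xi_{-1}^q+\xi_{-1}$. Hence \eqref{eq_M} gives
\begin{equation}\label{eq_z}
\wp(z)=hM/X_0^2.
\end{equation}
We shall show that $\varpi=0$.

First we show that $\varpi$ has no finite pole. We compute
\[
\frac{\varpi}{dy}=\Theta+\frac{h^{q-1}+1}{\Delta}+\sum_{l=0}^{f-1}X_{-1}^{\,q-2^{l+1}}h_{-1}^{2^l}h^{2^l-1}.
\]
The last sum is a polynomial. The poles of the middle term are the zeros of $h$ in $F$, and they are simple with residue $1$. By Lemma \ref{lem_crit}, these are exactly the zeros of $v$ in $F$.

Write $v=\gamma v^\circ$, where $\gamma\in\FF[y]$ and the coordinates of $v^\circ$ are coprime polynomials. Since $\alpha=x_{-1}^{q-1}$ and $\bar\alpha=\bar x_{-1}^{q-1}$ are divisible by $\gamma$, equation \eqref{eq_theta} shows that $\Theta+\gamma'/\gamma$ is a polynomial. Moreover
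\[
\gamma^{q-1}(v^\circ)^{(q)}=(1+\Delta\gamma'/\gamma)\,v^\circ+\Delta\,(v^\circ)'.
\]
So $\gamma'/\gamma$ is regular at the roots of $\gamma$ outside $F$, and it has residue $1$ at the roots in $F$. Thus all finite poles cancel.

To deal with $y=\infty$, we make the same construction for $W^\perp$ with the variables $1/Y_i$, and mark its objects by a star. The new radical is spanned by $Yv$. By Lemma \ref{lem_crit}, the preceding argument applies and shows that $\varpi^*$ is regular for $y\ne0$.

We claim that the right side of \eqref{eq_z} is the same for $W^\perp$. It is the sum of $Q(v)Q(u)$, where $u=\pi_+/(x_{-1}\bar x_0)$, and of the analogous term for $\pi_-$. The vector $u\in W\otimes\Omega$ is determined by
\[
\ell_{-1}(u)=\bl_0(u)=0,\qquad B(u,\cdot)=\ell_{-1}/x_{-1}+\bl_0/\bar x_0.
\]
So $Q(v)Q(u)$ does not change when $v$ is rescaled, and we may compute its starred version with $Yv$. Let $u_1\in K\otimes\Omega$ be the vector whose only nonzero coordinates are $\bl_{-1}(u_1)=1/x_{-1}$ and $\ell_0(u_1)=1/\bar x_0$. Then $u^*=Yu+u_1$ lies in $W^\perp\otimes\Omega$ and satisfies the starred conditions. Since $Q^*(u^*)=Q(u)$ and $Q^*(Yv)=Q(v)$, the claim follows.

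Thus $z+z^*\in\F_2$. As $h^*/h$ is a square, we get $\varpi+\varpi^*=(z+z^*)\,dh/h$. All residues of the left side are zero. The differential $dh/h$ has a nonzero residue, because $h'\neq0$. Hence $\varpi=\varpi^*$ is regular on the whole projective line, and so it is zero. Therefore $z=0$, and $M=0$ by \eqref{eq_z}.
\end{proof}

Define a graph on $\mathbb Z/n$ by $a\sim b$ if $\partial_a\partial_bh\ne0$. It is invariant under translation. Since $\partial_a\partial_bh=\partial_b(x_a\bar x_a)$, we have $a\sim b$ exactly when $x_a/\bar x_a$ depends on $Y_b$. Homogenize each variable separately, so that $x_a$ and $\bar x_a$ have degree exactly one in $Y_b$ for each $b\ne a$. Write $x_a=G_au_a$ and $\bar x_a=G_a\bar u_a$ with $u_a,\bar u_a$ coprime. The variables of $u_a$ are the neighbours of $a$, and the variables of $G_a$ are the remaining $b\neq a$.

\begin{lemma}\label{lem_graph}
If $a\sim b$ and $g$ is an irreducible factor of $G_a$, then either $g\mid G_b$ or all variables of $g$ are neighbours of $b$. Moreover, the graph is connected.
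\end{lemma}
\begin{proof}
We have $G_a^2\,\partial_b(u_a\bar u_a)=G_b^2\,\partial_a(u_b\bar u_b)\ne0$, and the first claim follows. Let $P$ be a connected component and $a\in P$. A factor of $G_a$ that involves a variable outside $P$ divides $G_b$ for all $b\in P$. So it involves no variable of $P$. After removing these factors, the projection of $v$ to $P$ involves only the variables of $P$. Hence the components form a separating partition.
\end{proof}

\begin{lemma}\label{lem_Mzero}
Under the assumptions of Theorem \ref{thm_main}, $M=0$ in $\Omega$.
\end{lemma}
\begin{proof}
The polynomial $X_{-1}^2M$ has degree at most $6$ in each variable. For $q\ge8$ the result thus follows from Lemmas \ref{lem_spec} and \ref{lem_key}. So assume that $K$ is a field. Then $\varphi^n$ fixes the variables and exchanges $\ell_i$ with $\bl_i$ in all brackets.

Let $j\ge1$ be least with $0\sim j$, and put $\tau=x_{-1}/\bar x_{-1}$. On the curve, $\tau$ is a rational function of $t=y^{q^{j-1}}$ with nonzero derivative, and Lemma \ref{lem_key} reads $\tau^{2q-2}h_+=h_-$. Since $\tau$ is not a square in $\FF(t)$ and $q\ge4$, we have $\tau^{2q-2}\notin\FF(t^q)$. If $j=1$, then $h_\pm\in\FF[t^q]$. This forces $h_\pm=0$ on the curve, hence in $\Omega$, and we are done.

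Suppose that $j\ge2$; we derive a contradiction. Put $a=0$, $b=-1$ and $c=j-1$. Then $b\sim c$, while $a$ is adjacent to neither. The monomials in $Y_1,\dots,Y_{c-1}$ that occur in $h_\pm$ are independent over $\FF(t)$, so our equation holds for the coefficients of each of them. Differentiate it with respect to $t$. As $\partial_ch_\pm$ does not involve $Y_c$, the previous argument gives $\partial_ch_+=0$. By \eqref{eq_disc}, this says
\begin{equation}\label{eq_triangle}
[\ell_b\bl_a\ell_c]\,[\ell_b\bl_a\bl_c]=0.
\end{equation}

Write $\{\alpha\beta\gamma\}=[\alpha\beta\gamma]/([\alpha][\beta][\gamma])$. By \eqref{eq_four}, for all $i$,
\begin{equation}\label{eq_log}
X_i\big(\{\ell_i\beta\gamma\}+\{\bl_i\beta\gamma\}\big)=\partial_i[\beta]/[\beta]+\partial_i[\gamma]/[\gamma].
\end{equation}
By Lemma \ref{lem_graph}, the factor of $G_b$ that contains $Y_a$ divides $G_c$. So \eqref{eq_log} with $i=a$ shows that the $2\times2$ matrix $(\{\ell_a\beta\gamma\})$, with $\beta\in\{\ell_b,\bl_b\}$ and $\gamma\in\{\ell_c,\bl_c\}$, is unchanged when $\ell_a$ is replaced by $\bl_a$. Hence $\varphi^n$ exchanges its diagonally opposite entries. Two opposite entries vanish by \eqref{eq_triangle}. The sum of all four entries is nonzero, by \eqref{eq_log} with $i=b$ and because $b\sim c$. So the matrix is invertible. By \eqref{eq_five} this means that $x_a\partial_b\partial_cx_a+\partial_bx_a\,\partial_cx_a\ne0$. Thus $Y_{-1}$ and $Y_{j-1}$ occur in the same irreducible factor $g$ of $G_0$.

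Since $0\sim j$ and $j\not\sim j-1$, Lemma \ref{lem_graph} gives $g\mid G_j$. Both $g$ and $\varphi^jg$ are irreducible factors of $G_j$ containing $Y_{j-1}$, so they are proportional. Hence $g$ involves all $Y_i$ with $i\in-1+j\mathbb Z$. By the minimality of $j$, no vertex is adjacent to all of these. By Lemma \ref{lem_graph}, the set $\{i:g\mid G_i\}$ is therefore closed under adjacency. It contains $0$ but not $-1$, which contradicts connectedness.
\end{proof}

\begin{lemma}\label{lem_factors}
The polynomial $h$ is a product of distinct irreducible multilinear factors. Each is fixed by $\varphi^n$ up to a scalar, and none involves all the variables. A factor that does not involve $Y_i$ divides $x_i$ or $\bar x_i$.
\end{lemma}
\begin{proof}
By \eqref{eq_M} and Lemma \ref{lem_Mzero}, and after applying $\varphi$, all $\xi_i$ are congruent modulo $\wp(\Omega)$. The element $\xi_i+\wp(Y_ih_i/X_i)$ does not involve $Y_i$. So for each $i$, the class of $\xi_0$ has a representative free of $Y_i$. Choose a point of $\FF^{\,n}$ at which all the functions that occur here are defined, and specialize the variables one at a time. The class of $\xi_0$ does not change at any step. Hence $\xi_0$ is congruent to a constant, so $\xi_0\in\wp(\Omega)$. This means that $h$, as a polynomial of degree at most two in $Y_0$, has a root in $\Omega$, hence in $\FF(Y_1,\dots,Y_{n-1})$. By symmetry all irreducible factors of $h$ are multilinear. They are distinct, and the last assertion holds, because $\partial_ih=x_i\bar x_i\ne0$.

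Each variable occurs in at most two factors. If $\varphi^n$ moved some factor, then by translation all factors would come in pairs with the same variables and the same degree. This is impossible, as $\deg h=n$ is odd.

Suppose that a factor $p$ involves all the variables. For the same reason $\varphi p$ is proportional to $p$, and we may assume that $\varphi p=p$. A root of $p(y)$ in $F$ is a zero of $h$, hence of $v$, hence of $x_{-1}$. But $x_{-1}(y)$ has degree at most $\theta_{n-1}$. This contradicts Lemma \ref{lem_redei}.
\end{proof}

\begin{prop}\label{prop_prim}
Under the assumptions of Theorem \ref{thm_main}, if $e=1$ and $n>1$, then $K=F\times F$ and $W$ is basic.
\end{prop}
\begin{proof}
If $K$ is a field, then $\varphi^nx_i=\bar x_i$. A factor $p$ of $h$ therefore divides $G_i$ whenever $Y_i$ does not occur in $p$. So the variables of $p$ have no neighbours outside $p$. This contradicts Lemmas \ref{lem_graph} and \ref{lem_factors}.

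Hence $K=F\times F$, and $W$ is the graph of an invertible $q$-polynomial $L$. Both $(\ell_i)$ and $(\bl_i)$ are bases of the dual of $W\otimes\FF$. By Proposition \ref{prop_structure}(1), the $x_i$ and the $\bar x_i$ are two bases of the same space of polynomials. If $h$ is multilinear, it is a multiple of $Y_0\cdots Y_{n-1}$. Then the $x_i$ and $\bar x_0$ are monomials, so $L$ is a monomial and $W$ is basic.

Otherwise each variable occurs in exactly two factors. Regard the factors as the vertices, and the variables as the edges, of a multigraph. The map $\varphi$ is transitive on its edges. For each $i$, every vertex other than the two ends of $Y_i$ divides $x_i$ or $\bar x_i$. Two adjacent vertices cannot divide the same one, since $x_i$ and $\bar x_i$ are multilinear. We are free to replace $W$ by its conjugate.

{\it Case 1: there are two orbits of vertices.} The variables of a factor then form a coset of $e_1\mathbb Z$ or of $e_2\mathbb Z$, according to its orbit, and $e_1,e_2\ge3$ by Lemma \ref{lem_factors}. The connected components are complete bipartite. Their edge sets are the cosets $C_l$ of $d\mathbb Z$, where $d=\gcd(e_1,e_2)$. Let $\Pi_l$ and $\Pi_l'$ be the products of the factors in the two halves of component $l$. Each involves all variables of $C_l$. Their degrees are different, since they add up to the odd number $n/d$.

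Suppose that $d>1$. For $i\notin C_l$, one of $x_i,\bar x_i$ is divisible by $\Pi_l$ and the other by $\Pi_l'$. So all these polynomials are homogeneous in each group of variables. For $i,k\in C_0$, the polynomials $\bar x_i$ and $x_k$ have different degrees in the variables of $C_1$. Hence $\bar x_i$ is a combination of polynomials $x_k$ with $k\notin C_0$, all of its own multidegree. They are all divisible by the same one of $\Pi_0,\Pi_0'$. It follows that $\bar x_i$ is a scalar multiple of a product of one of $\Pi_l,\Pi'_l$ for each $l$. This product is $\varphi^d$-stable, so it is the same for all $i\in C_0$. Thus $|C_0|=1$ and $Y_0^2\mid h$, a contradiction.

Suppose that $d=1$. The multigraph stays connected when the ends of an edge are removed. We may therefore assume that $x_i$ is the product of $\Pi_0/p$ and a polynomial in the variables of $p$, where $p$ is the factor of $\Pi_0$ containing $Y_i$. Likewise, each irreducible factor of $\bar x_0$ has all its variables in one coset of $e_2\mathbb Z$. Write $\bar x_0=\sum_{p\mid\Pi_0}\beta_p\Pi_0/p$, with $\beta_p$ multilinear in the variables of $p$. Since $\bar x_0$ does not involve $Y_0$, some $\beta_p$ is not divisible by $p$. Specialize the variables of this $p$ so that $p=0\neq\beta_p$. Then $\bar x_0$ becomes a nonzero multiple of $\Pi_0/p$, whose irreducible factors meet all cosets of $e_2\mathbb Z$. This is again a contradiction.

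{\it Case 2: there is one orbit of vertices.} Let $d$ be its length. The variables of a factor form two cosets of $d\mathbb Z$. So the multigraph is a union of odd cycles with multiple edges. It becomes bipartite when the ends of an edge are removed, so it is a single cycle, of length $d\ge3$. Number the cosets as $C_k$, $k\in\mathbb Z/d$, so that $0\in C_0$ and the factor $p_k$ has the variables $C_k\cup C_{k+1}$. We may assume that for $i\in C_k$ the polynomial $x_i$ is the product of
\[
D_k=p_{k+1}p_{k+3}\cdots p_{k-2}
\]
and a polynomial in the variables of $C_k$. The polynomial $\bar x_0$ is a combination of the $x_i$. From $B(v,\cdot)=0$ we see that $Y_0\bar x_0$ is a combination of the $Y_ix_i$. Hence
\[
\bar x_0=\sum_k\beta_kD_k,\qquad Y_0\bar x_0=\sum_k\beta_k'D_k,
\]
where $\beta_k,\beta_k'$ involve only the variables of $C_k$.

Fix $k$, choose $a\in C_{k-1}$ and $b\in C_{k+1}$, and solve $p_{k-1}=p_k=0$ for $Y_a$ and $Y_b$. This substitution kills every $D_l$ with $l\ne k$. It does not kill $D_k$. Otherwise it would kill $v$, and $p_k$ would divide both $x_a$ and $\bar x_a$. For $d>3$ this is impossible, since $p_{k+1}\mid\bar x_a$. For $d=3$ it would contradict the connectedness in Lemma \ref{lem_graph}. We conclude that $Y_0\beta_k=\beta_k'$ after the substitution.

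If $k\ne0$ and we can choose $a,b\ne0$, this forces $\beta_k=0$. Such a choice exists unless $C_0=\{0\}$ and $k=\pm1$. The $\beta_k$ with $k\ne0$ do not all vanish, since otherwise all neighbours of $0$ would lie in $C_0$. Therefore $d=n$, and $L(x)=b_0x+b_1x^\sigma+b_2x^{\sigma^{-1}}$ for some $\sigma$ of order $n$. Finally, the substitution with $k=0$ kills $h$ and all $x_i$ other than $x_0$. It gives $0=Q(v)=b_0Y_0x_0^2$. So $b_0=0$, and $W$ is basic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We saw in Section 3 that the subspaces \eqref{eq_tower} are sections. For the converse we use induction on $n$, for all $q$ at once. If $n=1$, then $W$ is a unit multiple of $F$. Let $n>1$, and apply Proposition \ref{prop_structure}. If $e=1$, then $W$ is basic by Proposition \ref{prop_prim}. If $e>1$ and $c=0$, then $W=Z$ is an $\F_{q^e}$-space, and we replace $(q,n)$ by $(q^e,n/e)$. If $c\ge1$, then Proposition \ref{prop_imprim} and the induction hypothesis give $W=\mu(T_0\oplus\mu_1W')$. Here $\mu_1$ is a unit of $K_1$, and $W'\subseteq K_1$ has the form \eqref{eq_tower} with multiplier $1$. Write $\mu_1=a\zeta_1$ with $a\in F_1^*$ and $N(\zeta_1)=1$. Then $W=\mu a\,(T_0\oplus\zeta_1W')$, as required.
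\end{proof}

We close with a remark on $q=2$. Proposition \ref{prop_structure} uses Lemma \ref{lem_spec} only for a multilinear polynomial, so it holds there as well. The counts in Lemmas \ref{lem_redei} and \ref{lem_pair} do not carry over. Nor does Lemma \ref{lem_Mzero}, because a polynomial of degree two in each variable is no longer determined by its restriction to the curve. A classification over the kernel $\F_2$ would need a replacement for these steps.

\begin{thebibliography}{99}

\bibitem{bcho} A. Blokhuis, R.S. Coulter, M. Henderson, C.M. O'Keefe, Permutations amongst the Dembowski--Ostrom polynomials, in: {\it Finite Fields and Applications (Augsburg, 1999)}, Springer, 2001, pp. 37--42.

\bibitem{bddkls} F. Buekenhout, A. Delandtsheer, J. Doyen, P. Kleidman, M. Liebeck, J. Saxl, Linear spaces with flag-transitive automorphism groups, Geom. Dedicata 36 (1990), 89--94.

\bibitem{dv} J. De Beule, G. Van de Voorde, The minimum size of a linear set, J. Combin. Theory Ser. A 164 (2019), 109--124; arXiv:1804.07388.

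\bibitem{dm} U. Dempwolff, P. M\"uller, Permutation polynomials and translation planes of even order, Adv. Geom. 13 (2013), 293--313.

\bibitem{ebert} G.L. Ebert, Partitioning problems and flag-transitive planes, Rend. Circ. Mat. Palermo Ser. II Suppl. 53 (1998), 27--44.

\bibitem{feng} T. Feng, Finite flag-transitive affine planes with a solvable automorphism group, arXiv:1609.07833.

\bibitem{foulser} D.A. Foulser, Solvable flag transitive affine groups, Math. Z. 86 (1964), 191--204.

\bibitem{kantor82} W.M. Kantor, Spreads, translation planes and Kerdock sets, I, SIAM J. Alg. Disc. Methods 3 (1982), 151--165.

\bibitem{kantor93} W.M. Kantor, $2$-transitive and flag-transitive designs, in: {\it Coding Theory, Design Theory, Group Theory}, Wiley, 1993, pp. 13--30.

\bibitem{kw} W.M. Kantor, M.E. Williams, New flag-transitive affine planes of even order, J. Combin. Theory Ser. A 74 (1996), 1--13.

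\bibitem{kw2} W.M. Kantor, M.E. Williams, Nearly flag-transitive affine planes, Adv. Geom. 10 (2010), 161--183.

\bibitem{lc} Y. Laigle-Chapuy, A note on a class of quadratic permutations over $\F_{2^n}$, in: {\it Applied Algebra, Algebraic Algorithms and Error-Correcting Codes}, Lecture Notes in Comput. Sci. 4851, Springer, 2007, pp. 130--137.

\bibitem{lovasz} L. Lov\'asz, Selecting independent lines from a family of lines in a space, Acta Sci. Math. (Szeged) 42 (1980), 121--131.

\bibitem{mz} D. Mirandola, G. Z\'emor, Critical pairs for the product Singleton bound, IEEE Trans. Inform. Theory 61 (2015), 4928--4937; arXiv:1501.06419.

\bibitem{oxley} J.G. Oxley, Cocircuit coverings and packings for binary matroids, Math. Proc. Cambridge Philos. Soc. 83 (1978), 347--351.

\bibitem{rado} R. Rado, A theorem on independence relations, Quart. J. Math. Oxford 13 (1942), 83--89.

\bibitem{redei} L. R\'edei, {\it Lacunary Polynomials over Finite Fields}, North-Holland, 1973.

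\bibitem{wagner} A. Wagner, On finite affine line transitive planes, Math. Z. 87 (1965), 1--11.

\bibitem{wl} B. Wu, Z. Liu, The compositional inverse of a class of bilinear permutation polynomials over finite fields of characteristic $2$, arXiv:1301.0070.

\end{thebibliography}
\end{document}
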